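\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calK}{\mathcal K}
\newcommand{\GTop}{G\mathsf{Top}}
\newcommand{\GSpt}{G\mathsf{Spt}}
\newcommand{\SMP}{\mathsf{SMP}}
\newcommand{\SMC}{\mathsf{SMC}}
\newcommand{\fin}{\mathrm{fin}}
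\newcommand{\fd}{\mathrm{f.d.}}
\newcommand{\rex}{\mathrm{rex}}
\newcommand{\idem}{\mathrm{idem}}

\begin{document}

\title[Free Duals and Stiefel Manifolds]{Free Duals and Stiefel Manifolds: \protect\\ A Short Proof of Campion's Universal Property for Equivariant Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campion showed that, for a compact Lie group $G$, genuine $G$-spectra arise from pointed $G$-spaces by stabilizing and freely adjoining duals. We give a short proof of this theorem in all ten of its forms. The proof is a finite induction along the manifolds of orthonormal frames in a representation, and involves no induction over subgroups. We also recover Campion's three-fold splitting of a symmetric monoidal $\infty$-category with duals and finite colimits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note explains why a representation sphere that acquires a dual in a stable $\infty$-category must also acquire an inverse.

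\subsection{Motivation: duals and genuine spectra}

Fix a compact Lie group $G$. One obtains the $\infty$-category $\GSpt$ of genuine $G$-spectra from the $\infty$-category $\GTop_\ast$ of pointed $G$-spaces by inverting the representation spheres $S^V$ \cite{robalo,gepner-meier}. As a consequence, finite $G$-spaces become dualizable. Rezk asked how much of $\GSpt$ is determined by this consequence (see \cite[\S1.1]{campion}), and Campion gave the following answer.

\begin{thm*}[{\cite[Corollaries 6.1.5 and 6.1.6]{campion}}]
The functor $\Sigma^\infty\colon \GTop_\ast\to\GSpt$ is initial among symmetric monoidal left adjoints from $\GTop_\ast$ to stable presentably symmetric monoidal $\infty$-categories under which the representation spheres (equivalently, all compact objects) become dualizable.
\end{thm*}

Cnossen \cite{cnossen} has since proved a parametrized counterpart, phrased in terms of twisted ambidexterity.

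The content of the theorem is that a dualizable $S^V$ is invertible. Campion's proof constructs the universal target using the 1-dimensional cobordism hypothesis. A theory of clopen idempotents, developed with string diagrams, splits this target into a factor where $S^V$ is invertible and a factor where it is zero. The second factor is then killed one conjugacy class of subgroups at a time \cite[\S6.2]{campion}. That step uses homotopy orbits for Weyl groups, two applications of Zorn's lemma, and a compactness hypothesis that has to be removed afterwards.

\subsection{Twisted-trivial braiding and frames}

Our proof has two steps. Let $T$ be the image of $S^V$, and let $Q$ be the cofiber of the evaluation map from $T^\vee\wedge T$ to the unit. We must show that $Q=0$.

The first step is $T\wedge Q=0$. The idea here is Campion's: the swap of $S^V\wedge S^V$ is homotopic to a map that acts on one factor only. We extract what is needed from a single instance of the hexagon identity (Lemma \ref{lem:swap}).

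The second step replaces the whole analysis of subgroups. Let $M_k$ be the manifold of orthonormal $k$-frames in $V$. Then $M_0$ is a point, $M_k$ is empty for $k>\dim V$, and
\[
\Sigma^k\operatorname{cofib}\bigl((M_{k+1})_+\to (M_k)_+\bigr)\simeq (M_k)_+\wedge S^V
\]
(Lemma \ref{lem:frames}). So, after smashing with $Q$, a finite chain of equivalences connects the empty set to the point. Hence $Q=0$.

The argument takes place directly in the given target, uses only cofiber sequences, and never mentions a subgroup or a fixed point. The same frames show that $S^{-V}$ is a finite $G$-spectrum. This removes the other induction over subgroups in Campion's proof \cite[Lemma 6.1.3]{campion}.

\subsection{Variations}

Campion states his main theorem in ten forms, for presentable, compactly generated, finitely cocomplete and idempotent-complete $\infty$-categories. Corollary \ref{cor:main} contains all ten. He also proves that the $\infty$-category $\mathbb D\calC$ obtained by freely adjoining duals, compatibly with finite colimits, is a product of three universal factors. We do not need this, but Lemma \ref{lem:swap} shortens its proof too, and we include it as Theorem \ref{thm:three}.

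\subsection{Overview}

Section \ref{sec:one} proves the lemma on braidings, and Section \ref{sec:infty} fixes conventions. Section \ref{sec:split} treats the three-fold splitting and is not used afterwards. Section \ref{sec:equiv} proves the main theorem. No result of \cite{campion} is assumed.

\subsection{Acknowledgements}

The theorems are Campion's. So are the notion of twisted-trivial braiding, Example \ref{eg:swap}, the identities in Lemma \ref{lem:swap}, and the choice of objects along which we split in Section \ref{sec:split}. His condition is a variant of the cyclic permutation condition of Smith and Voevodsky \cite{voevodsky}. The tower of sphere bundles formed by Stiefel manifolds is classical \cite{james}, and its equivariant form has been used to construct actions on products of spheres \cite[\S5]{unlu-yalcin}. To our knowledge, its use for the present purpose is new.

\section{1-Categorical Preliminaries}\label{sec:one}

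In this section $(\calC,\wedge,S)$ is a braided monoidal 1-category with braiding $\beta$. We suppress associators and unitors, and write $X\wedge f$ for $\id_X\wedge f$.

\subsection{Duals and twisted-trivial braiding}

A \emph{dual} of $T$ is an object $T^\vee$ with maps $\eta\colon S\to T\wedge T^\vee$ and $\varepsilon\colon T^\vee\wedge T\to S$ satisfying the triangle identities
\[
(T\wedge\varepsilon)(\eta\wedge T)=\id_T,\qquad (\varepsilon\wedge T^\vee)(T^\vee\wedge\eta)=\id_{T^\vee}.
\]

\begin{Def}[{\cite[Definition 3.1.2]{campion}}]
An object $T$ has \emph{twisted-trivial braiding} if $\beta_{T,T}=T\wedge t$ for some $t\colon T\to T$.
\end{Def}

Braided monoidal functors preserve this property.

\begin{eg}\label{eg:swap}
Let $V$ be a finite-dimensional orthogonal $G$-representation. The equivariant isometries
\[
(x,y)\mapsto(x\cos\theta+y\sin\theta,\ x\sin\theta-y\cos\theta),\qquad 0\le\theta\le\pi/2,
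\]
of $V\oplus V$ form a path from $\id\oplus(-\id)$ to the swap. Passing to one-point compactifications, we see that $S^V$ has twisted-trivial braiding in the homotopy category of pointed $G$-spaces.
\end{eg}

\begin{lem}[{cf.\ \cite[Proposition 3.3.1]{campion}}]\label{lem:swap}
If $T$ is dualizable and has twisted-trivial braiding, then $\varepsilon$ has a left inverse $r$, and $T\wedge\varepsilon$ is an isomorphism.
\end{lem}

\begin{proof}
Put $E=T^\vee\wedge T$ and $r=\beta_{T,T^\vee}(t\wedge T^\vee)\eta\colon S\to E$. Naturality of $\beta$ and the hexagon identity give
\[
\eta\wedge T=\beta_{T,T\wedge T^\vee}(T\wedge\eta)
=(T\wedge\beta_{T,T^\vee})(\beta_{T,T}\wedge T^\vee)(T\wedge\eta)=T\wedge r.
\]
The second triangle identity, smashed with $T$, now reads
\[
\id_E=(\varepsilon\wedge E)(T^\vee\wedge\eta\wedge T)=(\varepsilon\wedge E)(E\wedge r)=r\varepsilon.
\]
So $T\wedge\varepsilon$ has a left inverse. It has a right inverse by the first triangle identity.
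\end{proof}

\section{\texorpdfstring{$\infty$}{Infinity}-Categorical Preliminaries}\label{sec:infty}

This section fixes the settings in which the universal properties are stated. Dualizability, invertibility and twisted-trivial braiding always refer to the homotopy category. In a stable monoidal $\infty$-category, $\wedge$ is assumed exact in each variable.

\subsection{Symmetric monoidal \texorpdfstring{$\infty$}{infinity}-categories with colimits}\label{sec:ind}

We use four $\infty$-categories of symmetric monoidal $\infty$-categories and symmetric monoidal functors.
\begin{itemize}
\item $\SMP$ consists of the presentably symmetric monoidal $\infty$-categories and the colimit-preserving functors.
\item $\SMP_\omega\subset\SMP$ consists of the compactly generated ones whose compact objects form a monoidal subcategory, and the functors that preserve compact objects.
\item $\SMC_\rex$ consists of the small ones with finite colimits, preserved by $\wedge$ in each variable, and the right exact functors.
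\item $\SMC_\idem\subset\SMC_\rex$ is the full subcategory of idempotent-complete ones.
\end{itemize}

For $\calA\in\SMC_\rex$ we have $\Ind(\calA)\in\SMP$. Restriction along $\calA\subset\Ind(\calA)$ identifies morphisms $\Ind(\calA)\to\calD$ in $\SMP$ with right exact symmetric monoidal functors $\calA\to\calD$ \cite[4.8.1.10, 4.8.1.14]{ha}. If $\calA$ is stable, so is $\Ind(\calA)$ \cite[1.1.3.6]{ha}.

\section{Duals and Colimits}\label{sec:split}

In this section we deduce the three-fold splitting from Lemma \ref{lem:swap}. A reader interested in the main theorem may go directly to Section \ref{sec:equiv}.

\subsection{Canonical splittings}

Fix $2\le n\le\infty$. Call an $E_n$-monoidal $\infty$-category \emph{admissible} if it is semiadditive and has cofibers, and $\wedge$ preserves finite sums and cofibers in each variable. A functor between two such is \emph{admissible} if it is $E_n$-monoidal and preserves finite sums and cofibers.

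An object $X$ is \emph{grouplike} if $\id_X$ has an additive inverse. In that case so does every map out of $X$, and every $Y\wedge X$ is grouplike. The category is \emph{additive} if all objects are grouplike, and \emph{anti-additive} if only null maps have additive inverses.

\begin{prop}\label{prop:split}
Let $\calC$ be admissible, and let $T\in\calC$ be dualizable and grouplike, with twisted-trivial braiding. Then $\calC\simeq\calC[T^{-1}]\times\calC/T$, where the projections are the initial admissible functors making $T$ invertible and zero, respectively.
\end{prop}

\begin{proof}
Put $E=T^\vee\wedge T$, and let $q\colon S\to Q$ be the cofiber of $\varepsilon\colon E\to S$. By Lemma \ref{lem:swap} we have $r\varepsilon=\id$, $T\wedge E\simeq T$ and $T\wedge Q=0$. Hence also $E\wedge Q=0$.

The map $(r,q)\colon S\to E\oplus Q$ is an equivalence. Indeed, for each $Y$ it induces a map of commutative monoids
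\[
\Map(E,Y)\times\Map(Q,Y)\to\Map(S,Y)
\]
over $\Map(E,Y)$. This is an equivalence on the fibers over $0$, by the definition of $Q$. Since $E$ is grouplike, translation by $(a,0)$ and by its image $ar$ identifies these fibers with the fibers over any $a\in\Map(E,Y)$.

It follows that $X\mapsto(E\wedge X,Q\wedge X)$ is an equivalence
\[
\calC\simeq\{X: Q\wedge X=0\}\times\{X: E\wedge X=0\},
\]
with inverse $\oplus$. Each projection is a localization at a class of maps closed under smashing with objects. Such a localization is $E_n$-monoidal, and is initial among $E_n$-monoidal functors inverting that class \cite[2.2.1.9 and \S4.1.7]{ha}. Sums and cofibers are computed factorwise, so this universal property restricts to admissible functors.

Since $F(f)\simeq F(E\wedge f)\oplus F(Q\wedge f)$, an admissible $F$ factors through the first projection exactly when $F(Q)=0$, and through the second exactly when $F(E)=0$. The first condition is equivalent to invertibility of $F(T)$, because $S\simeq E\oplus Q$ and $T\wedge Q=0$. The second is equivalent to $F(T)=0$, because $E=T^\vee\wedge T$ and $T\simeq T\wedge E$.
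\end{proof}

\begin{thm}[{\cite[Propositions 5.1.13 and 5.1.14]{campion}}]\label{thm:three}
Let $\calC$ be admissible, and let $A$ be the cofiber of the diagonal $S\to S\oplus S$. If $A$ and $\Sigma S$ are dualizable, then
\[
\calC\simeq\calC_{\mathrm{stab}}\times\calC_{\mathrm{gp},\Sigma\text{-}\mathrm{triv}}\times\calC_{\neg\mathrm{gp}}.
\]
The projections are the initial admissible functors to a stable $\infty$-category, to an additive 1-category (equivalently, an additive $\infty$-category with $\Sigma=0$), and to an anti-additive $\infty$-category.
\end{thm}

\begin{proof}
Let $u\colon S\to A$ be induced by the first summand. For any $X$ and $Y$, the space $\Map(A\wedge X,Y)$ is the fiber over $0$ of addition on $\Map(X,Y)$. So the fiber of
\[
(u\wedge X)^\ast\colon\Map(A\wedge X,Y)\to\Map(X,Y)
\]
over $f$ is the fiber of $f+(-)$ over $0$. It is contractible if $f$ has an additive inverse, and empty otherwise. Thus $(u\wedge X)^\ast$ is the inclusion of the additively invertible components.

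In particular, $A$ is grouplike, and $u\wedge u=(u\wedge A)u$ is an epimorphism in the homotopy category. As $\beta_{A,A}(u\wedge u)=u\wedge u$, we get $\beta_{A,A}=\id$. The same description shows that an admissible category is anti-additive exactly when $A=0$. It is additive exactly when $A$ is invertible: additivity makes $u$ an equivalence, and if $A$ is invertible then every object has the form $X\wedge A$.

The object $\Sigma S$ is grouplike because $\Map(\Sigma S,Y)=\Omega\Map(S,Y)$. By naturality, its braiding interchanges the two suspension coordinates of $\Sigma^2S$. So it is twisted-trivial, by Example \ref{eg:swap} with $G$ trivial and $V=\mathbb R$.

Apply Proposition \ref{prop:split} to $A\in\calC$, and then to $\Sigma S\in\calC[A^{-1}]$. It remains to interpret the second splitting. An additive admissible category has finite colimits, so it is stable exactly when $\Sigma S$ is invertible \cite[1.4.2.27]{ha}; and every stable $\infty$-category is additive. The mapping spaces of an additive category are grouplike, so they are discrete exactly when their loop spaces at $0$ are contractible, that is, when $\Sigma S=0$.
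\end{proof}

\begin{rmk}
The theorem applies to every $\calC\in\SMC_\rex$ with duals for all objects, and hence to every value of $\mathbb D$. Such a $\calC$ is equivalent to its opposite, so it has finite products. Houston \cite{houston} proved that finite products in a symmetric monoidal 1-category with duals are biproducts. Applied to the homotopy category, this shows that $\calC$ is semiadditive.
\end{rmk}

\section{Application to Equivariant Homotopy Theory}\label{sec:equiv}

In this section we prove the main theorem, Corollary \ref{cor:main}. From the preceding sections we use only Example \ref{eg:swap}, Lemma \ref{lem:swap} and \S\ref{sec:ind}.

\subsection{The universal property}

Let $G$ be a compact Lie group. Representations are finite-dimensional and orthogonal. By the \emph{orbits} we mean the pointed $G$-spaces $G/H_+$, for $H$ closed, or their suspension spectra. Let $\GTop_\ast^\fin\subset\GTop_\ast$ be the closure of the orbits under finite colimits, and let $\GSpt^\fin\subset\GSpt$ be the stable subcategory they generate. The objects of these subcategories are called \emph{finite}. Their retracts are \emph{finitely dominated}, and form $\GTop_\ast^\fd$ and $\GSpt^\fd$.

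We use four standard facts. Campion's proof also uses each of them in some form.
\begin{enumerate}
\item[(E1)] A compact smooth $G$-manifold is a finite $G$-CW complex \cite[Corollary 7.2]{illman}.
\item[(E2)] The orbits are compact generators of $\GTop_\ast$ and of the stable $\infty$-category $\GSpt$ (\cite{elmendorf}, \cite[Chapter I]{lms}). So in each of them the compact objects are the finitely dominated ones, and each is the $\Ind$-completion both of its finite objects and of its finitely dominated objects.
\item[(E3)] The functor $\Sigma^\infty\colon\GTop_\ast\to\GSpt$ is initial among morphisms of $\SMP$ out of $\GTop_\ast$ that make every $S^V$ invertible \cite[Corollary C.7]{gepner-meier}. This is often taken as the definition of $\GSpt$.
\item[(E4)] Each $G/H$ embeds in a representation $V$. If $\nu$ is the normal bundle, then $S^{-V}\wedge\Sigma^\infty\Th(\nu)$ is dual to $\Sigma^\infty G/H_+$ in $\GSpt$ (Atiyah duality, \cite[Theorem III.5.1]{lms}).
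\end{enumerate}
Here $\Th(\xi)$ is the Thom space of a Euclidean $G$-vector bundle $\xi$ over a closed $G$-manifold $M$. Writing $S(\xi)$ for the unit sphere bundle, we have the defining cofiber sequence
\begin{equation}\label{eq:thom}
S(\xi)_+\to M_+\to\Th(\xi).
\end{equation}
By (E1), such Thom spaces are finite, and in particular so is $S^V$. By (E1) for $G/H\times G/K$, finite objects are closed under $\wedge$.

\begin{thm}\label{thm:key}
Let $\calC$ be a stable symmetric monoidal $\infty$-category, let $F\colon\GTop_\ast^\fin\to\calC$ be right exact and symmetric monoidal, and let $V$ be a representation. If $F(S^V)$ is dualizable, then it is invertible.
\end{thm}

The variants of the main theorem also require the following well-known fact.

\begin{lem}\label{lem:duals}
Every object of $\GSpt^\fin$ has a dual in $\GSpt^\fin$, and likewise for $\GSpt^\fd$.
\end{lem}

Both are proved in \S\ref{sec:proof}. We first deduce the main theorem.

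\begin{cor}\label{cor:main}
Let $\calK$ and $\Sigma^\infty\colon\calA\to\calB$ be given by a row of the table
\[
\begin{array}{l|ll}
\calK&\calA&\calB\\ \hline
\SMP&\GTop_\ast&\GSpt\\
\SMP_\omega&\GTop_\ast&\GSpt\\
\SMC_\rex&\GTop_\ast^\fin&\GSpt^\fin\\
\SMC_\idem&\GTop_\ast^\fd&\GSpt^\fd
\end{array}
\]
and fix one of the conditions below. Then $\Sigma^\infty$ is initial among the morphisms $F\colon\calA\to\calC$ of $\calK$, with $\calC$ stable, that satisfy that condition.
\begin{enumerate}
\item[(a)] $F$ sends every representation sphere to a dualizable object.
\item[(b)] $F$ sends every finite object to a dualizable object.
\item[(c)] $F$ sends every finitely dominated object of $\calA$ to a dualizable object.
\item[(d)] (Last three rows only.) Every compact object of $\calC$ is dualizable, in the second row; every object of $\calC$ is dualizable, in the third and fourth.
\end{enumerate}
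\end{cor}

\begin{proof}
Consider condition (a). In the first row, Theorem \ref{thm:key} shows that $F$ makes every $S^V$ invertible. By (E3), the space of extensions of $F$ to $\GSpt$ is contractible.

In the second row, this extension sends the orbits to compact objects, because $F$ does. So it preserves compact objects, by (E2).

In the last two rows, apply the first row to $\Ind(F)$. By (E2) and \S\ref{sec:ind}, the space of right exact symmetric monoidal functors $\calB\to\Ind(\calC)$ extending $F$ is contractible. Any such functor sends the orbits into $\calC$. Now $\calC$ is a stable subcategory of $\Ind(\calC)$, and in the last row it is closed under retracts. So the functor lands in $\calC$.

Finally, each of (b), (c), (d) implies (a), and $\Sigma^\infty$ satisfies each of them by Lemma \ref{lem:duals}. An initial object remains initial in any full subcategory containing it.
\end{proof}

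\begin{rmk}
Statements (1)--(3) of \cite[Corollary 6.1.6]{campion} are (a)--(c) in the first row, and (4) is (d) in the second. Statements (5)--(7) are (a), (b), (d) in the third row, and (8)--(10) are (a), (c), (d) in the fourth.

A morphism of $\SMP$ from $\GTop_\ast$ to a stable target is the same thing as a morphism out of the $\infty$-category $\GTop_\ast[(S^1)^{-1}]$ of Bredon $G$-spectra. The compact Bredon $G$-spectra form the thick subcategory generated by the orbits. So the first row also says that freely adjoining duals for the compact Bredon $G$-spectra yields $\GSpt$.
\end{rmk}

\subsection{The proofs of Theorem \ref{thm:key} and Lemma \ref{lem:duals}}\label{sec:proof}

Let $V$ be a representation of dimension $d$. Let $M_k$ be the closed $G$-manifold of orthonormal $k$-tuples $(v_1,\dots,v_k)$ in $V$, with the diagonal action. Thus $M_0$ is a point and $M_{d+1}$ is empty.

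\begin{lem}\label{lem:frames}
For $0\le k\le d$, let $C_k\in\GTop_\ast^\fin$ be the cofiber of the map $(M_{k+1})_+\to(M_k)_+$ that forgets the last vector. Then $\Sigma^kC_k\simeq(M_k)_+\wedge S^V$.
\end{lem}

\begin{proof}
Let $\xi$ be the $G$-vector bundle on $M_k$ with fiber $\{v_1,\dots,v_k\}^\perp\subset V$ over $(v_1,\dots,v_k)$. Its unit sphere bundle is $M_{k+1}$, so $C_k\simeq\Th(\xi)$ by \eqref{eq:thom}. Give $\mathbb R^k$ the trivial action. The fiberwise map $(w,a)\mapsto w+\sum_i a_iv_i$ is an isomorphism of $G$-vector bundles $\xi\oplus\mathbb R^k\cong M_k\times V$. Take Thom spaces of both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Put $T=F(S^V)$, and let $Q$ be the cofiber of $\varepsilon\colon T^\vee\wedge T\to S$. By Example \ref{eg:swap} and Lemma \ref{lem:swap}, we have $T\wedge Q=0$. So Lemma \ref{lem:frames} gives
\[
\Sigma^k F(C_k)\wedge Q\simeq F((M_k)_+)\wedge T\wedge Q=0\qquad(0\le k\le d).
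\]
Since $\calC$ is stable, $F(C_k)\wedge Q=0$, and therefore every map in the chain
\[
0=F((M_{d+1})_+)\wedge Q\to F((M_d)_+)\wedge Q\to\dots\to F((M_0)_+)\wedge Q=Q
\]
is an equivalence. Thus $Q=0$, and $\varepsilon$ is an equivalence $T^\vee\wedge T\simeq S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:duals}]
By Lemma \ref{lem:frames}, the maps in the chain
\[
0=S^{-V}\wedge\Sigma^\infty(M_{d+1})_+\to\dots\to S^{-V}\wedge\Sigma^\infty(M_0)_+=S^{-V}
\]
have cofibers $\Sigma^{-k}\Sigma^\infty(M_k)_+$, which are finite by (E1). So $S^{-V}$ is finite for every $V$. By (E4), each orbit then has a finite dual. The dualizable objects of $\GSpt$ form a thick subcategory on which duality is exact. Hence finite objects have finite duals, and their retracts have finitely dominated duals.
\end{proof}

\end{document}
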